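# Block maxima or peaks over threshold? Minimax and adaptive estimation of extremal dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The block maxima (BM) and peaks-over-threshold (POT) estimators of a stable tail dependence function can converge at different rates, and the unknown distribution decides which is faster. We construct one rank-based estimator that, for every i.i.d. law in a domain of attraction, matches the better of the two optimal bias–variance trade-offs up to an iterated logarithm. We place both second order conditions inside one coordinate-free condition, which also applies to time series. Under this condition we determine the minimax rate and the optimal adaptive rate, and our estimator attains the latter. For Archimax copulas with an unknown smooth generator, where both classical methods can be limited to $n^{-1/3}$, it converges at rate $n^{-1/2+\varepsilon}$ for every $\varepsilon>0$. We also find the minimax rate for max-stable time series with polynomial mixing, up to a factor $\sqrt{\log n}$. The dependence function is never assumed differentiable.

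## 1. Introduction

Let $(X_t)_{t\in\mathbb Z}$ be a stationary sequence in $\mathbb R^d$, $d\ge2$, with continuous margins. Let $C_r$ be the copula of the componentwise maximum of $r$ consecutive observations, and assume that
$$C_r(e^{-x})\to e^{-L(x)},\qquad x\in[0,\infty)^d,$$
for a stable tail dependence function $L$. We estimate $L$ from $X_1,\dots,X_n$ in the supremum norm $\|\cdot\|$ on $[0,1]^d$.

For i.i.d. data with copula $C$, the biases of the two classical methods are measured by
$$\Delta_{\rm POT}(r)=\sup_{t\ge r}\ \sup_{x\in[0,1/2]^d}\big|t\{1-C(1-x/t)\}-L(x)\big|,$$
$$\Delta_{\rm BM}(r)=\sup_{t\ge r}\ \sup_{x\in[0,1/2]^d}\big|-t\log C(e^{-x/t})-L(x)\big|.$$
With $n/r$ exceedances or $n/r$ blocks, the standard estimators have error of order $\Delta(r)+\sqrt{r/n}$. If $\Delta(r)\asymp r^{-\kappa}$, so that the second order parameter is $-\kappa$, the best $r$ gives the rate $n^{-\kappa/(2\kappa+1)}$.

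### Previous results

- Drees and Huang [11] proved that this rate is optimal for i.i.d. data in a POT-type class with known exponent.
- Bücher, Volgushev and Zou [6] compared the two second order conditions. The exponents agree below 1, but when one exceeds 1 the other typically equals 1. Either method can therefore be polynomially faster than the other. The survey [7] likewise finds no general winner.
- Bücher and Segers [5] and Zou, Volgushev and Bücher [22] developed BM asymptotics for time series with deterministic block sizes. Recent POT theory is in [4], and [1] discusses the choice of thresholds and block sizes.
- The bias corrections in [12, 22] remove the leading bias term under higher order conditions and differentiability assumptions.
- For the univariate tail index, Carpentier and Kim [8] showed that adaptation to the exponent costs an iterated logarithm; see also [3].
- For Archimax copulas, [9] treats a parametric generator, and [10] gives consistent bivariate estimators with a nonparametric one.

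### What is new

1. One estimator attains the better of the BM and POT trade-offs, with no second order assumption (Theorem A).
2. We find the minimax and optimal adaptive rates over a class that contains both i.i.d. classes, their images under smooth changes of coordinates, and many time series (Theorem B). The lower bounds hold in the BM class alone.
3. We show how the mixing rate limits the estimation of $L$ for max-stable time series (Theorem C).

To my knowledge, only the nonadaptive i.i.d. POT case was known before. The main tool is a rigidity theorem for cones (Theorem 3), which replaces Taylor expansion when $L$ is not smooth.

The results concern rates. The constants are conservative, and no efficient algorithm is claimed. The corrections in [12, 22] can also remove terms of non-integer order, so they are complementary to our results.

## 2. Definitions and results

Write $|\cdot|$ for the maximum norm and $B_s$ for the closed ball of radius $s$ about the origin of $\mathbb R^{d+1}$. Let $\mathcal L$ be the set of stable tail dependence functions. Each $L\in\mathcal L$ is homogeneous and $d$-Lipschitz, so its graph
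$$\Gamma_L=\{(x,L(x)):x\in[0,\infty)^d\}$$
is a closed cone. Let $\beta(q)$ be the total variation distance between the joint law of $((X_t)_{t\le0},(X_t)_{t>q})$ and the product of its two marginal laws. Constants denoted by $c$ may change from line to line.

### 2.1 The edge-corrected graph

For $z\in(-\infty,\infty]^d$ put $G_r(z)=P(X_1\le z,\dots,X_r\le z)$ and
$$\lambda_r(z)=\log\frac{G_r(z)\vee\frac12}{G_{2r}(z)\vee\frac14}.$$
When the truncations are inactive, $e^{-\lambda_r(z)}$ is the probability that a block stays below $z$ given that the preceding block did. This conditioning, in the spirit of O'Brien [19], removes the effect of clusters cut by block boundaries (see Proposition 7).

Let $z^{(j)}$ be $z$ with all coordinates except the $j$th replaced by $\infty$. Define
$$\sigma_r(z)=\big(\lambda_r(z^{(1)}),\dots,\lambda_r(z^{(d)}),\lambda_r(z)\big),$$
and let $S_r$ be the range of $\sigma_r$. Then $0\in S_r\subset B_2$. For i.i.d. data, $S_r$ is near the origin the graph of $x\mapsto-r\log C(e^{-x/r})$.

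We compare sets containing $0$ by the pseudometric
$$D(S,T)=\sup_{w\in B_{1/8}}|\operatorname{dist}(w,S)-\operatorname{dist}(w,T)|\le\tfrac18 .$$
It has two elementary properties.

**(D1)** $D(S,T)$ depends only on $S\cap B_{1/4}$ and $T\cap B_{1/4}$. It is at most $\eta$ if every point of $S\cap B_{1/4}$ is within $\eta$ of $T$, and vice versa.

Indeed, $0$ is closer to $w\in B_{1/8}$ than is any point outside $B_{1/4}$.

**(D2)** $\|L-L'\|\le 8d(d+1)\,D(\Gamma_L,\Gamma_{L'})$.

To see this, take $w=(x,L(x))/(8d)$ with $x\in[0,1]^d$, and use homogeneity and the Lipschitz property of $L'$.

### 2.2 A coordinate-free second order condition

For a polynomial map $P$, let $[P]$ be the largest, over its components, of the sum of the absolute values of the coefficients. A *chart* in $\mathcal A(a)$ is a power series in $w\in\mathbb R^{d+1}$ of the form
$$\Phi(w)=w+\sum_{k\ge2}P_k(w),\qquad [P_k]\le a^{k-1},$$
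where $P_k:\mathbb R^{d+1}\to\mathbb R^{d+1}$ is homogeneous of degree $k$. Write $\Phi_t(w)=\Phi(tw)/t$.

**Definition.** For $\kappa>0$ and $K\ge1$, a process belongs to $\mathcal P(\kappa,K)$ if $\beta(r)\le Kr^{-\kappa}$ for all $r\ge1$ and there is $\Phi\in\mathcal A(K)$ with
$$D(\Phi_{1/r}S_r,\Gamma_L)\le Kr^{-\kappa}\qquad\text{for all } r\ge 8K. \tag{1}$$

Let $\mathrm{POT}(\kappa,K)$ and $\mathrm{BM}(\kappa,K)$ be the classes of i.i.d. sequences whose respective bias satisfies $\Delta(r)\le Kr^{-\kappa}$ for $r\ge8K$. Each second order condition of [6] with auxiliary function $O(r^{-\kappa})$ implies membership in the corresponding class for some $K$.

Let $\mathcal M(\gamma,K)$ be the class of stationary max-stable processes with unit Fréchet margins and $\beta(r)\le Kr^{-\gamma}$ for $r\ge1$.

**Proposition 1.**

(a) Let $\Pi\in\mathcal A(1)$ apply $t\mapsto1-e^{-t}$ to each coordinate. For i.i.d. data and $r\ge8$,
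$$D(S_r,\Gamma_L)\le\Delta_{\rm BM}(r),\qquad D(\Pi_{1/r}S_r,\Gamma_L)\le\Delta_{\rm POT}(r).$$
Hence $\mathrm{POT}(\kappa,K)\cup\mathrm{BM}(\kappa,K)\subset\mathcal P(\kappa,K)$.

(b) Let $C(u)=\psi(L(\psi^{-1}(u_1),\dots,\psi^{-1}(u_d)))$ be an Archimax copula. Suppose $\psi(t)=1-t+t^2Q(t)+O(t^{1+\kappa})$ as $t\downarrow0$, for some polynomial $Q$. Then the i.i.d. sequence lies in $\mathcal P(\kappa,K)$ for some $K$.

(c) Let $(Z_t)\in\mathcal P(\kappa,K)$ be i.i.d. with unit Fréchet margins. Let $X_{t,j}=\max_{0\le i\le q}a_{ij}Z_{t-i,j}$, where $a_{ij}\ge0$ and $\max_i a_{ij}>0$. Then $(X_t)\in\mathcal P(\kappa,K')$ for some $K'$.

(d) $\mathcal M(\gamma,K)\subset\mathcal P(\gamma,K')$, with $K'$ depending only on $\gamma,K,d$.

(e) If $\sup_x|C_r(e^{-x})-e^{-L(x)}|=O(r^{-\kappa})$ and $\beta(r)=O(r^{-\gamma})$, the process lies in $\mathcal P(\kappa\wedge\frac{\gamma}{1+\gamma},K)$ for some $K$.

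By (a), the BM and POT conditions are the same condition written in two different charts. Our estimator fits the chart along with $L$.

### 2.3 The estimator

Let $\hat G_r$ be the empirical distribution function of the $\lfloor n/r\rfloor$ disjoint block maxima. Define $\hat\sigma_r$ and $\hat S_r$ from $\hat G_r$ and $\hat G_{2r}$ as above. The set $\hat S_r$ is finite and depends only on ranks.

Let $\mathcal R$ be the set of powers of two in $[8\log n,\,n/4]$, and put
$$\omega_r=\sqrt{r\log\log n/n}.$$
A pair $(L',\Phi')\in\mathcal L\times\mathcal A(\log n)$ *fits from* $r_0\in\mathcal R$ if
$$D(\Phi'_{1/r}\hat S_r,\Gamma_{L'})<100\,\omega_r\qquad\text{for all }r\in\mathcal R,\ r\ge r_0 .$$
Every pair fits from $\max\mathcal R$. Let $\hat r$ be the smallest $r_0$ from which some pair fits, and let $\hat L$ be the first component of such a pair. This selection rule is a variant of Lepski's method [18].

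The criterion is continuous under uniform convergence of $L'$ on $[0,1]^d$ and coefficientwise convergence of $\Phi'$, and the inequalities are strict. We obtain a measurable $\hat L$ by taking the first fitting pair in a fixed dense sequence.

### 2.4 Main theorems

**Theorem A (the better of both methods).** For each $\varepsilon\in(0,1/2)$ there are $c$ and $n_0$, depending only on $\varepsilon$ and $d$, with the following property. For every i.i.d. sequence in a domain of attraction and every $n\ge n_0$, with probability at least $1-c/\log n$,
$$\|\hat L-L\|\le c\inf_{n^\varepsilon\le r\le n}\Big\{\min\big(\Delta_{\rm POT}(r),\Delta_{\rm BM}(r)\big)+\sqrt{r\log\log n/n}\Big\}.$$

Below, $\inf_{\tilde L}$ ranges over all estimators based on $X_1,\dots,X_n$, and
$$v_n(\kappa)=(\log\log n/n)^{\kappa/(2\kappa+1)}.$$

**Theorem B (minimax and adaptive rates).** Fix $K\ge1$ and $0<\kappa_0<\kappa_1<\infty$. Let $\mathcal C$ be any one of $\mathcal P$, $\mathrm{POT}$, $\mathrm{BM}$.

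(i) For every $\kappa>0$,
$$\inf_{\tilde L}\sup_{\mathcal C(\kappa,K)}E\|\tilde L-L\|\asymp n^{-\kappa/(2\kappa+1)}.$$
The rate is attained using only the ranks of the disjoint block maxima for one block size $r\asymp n^{1/(2\kappa+1)}$.

(ii) The estimator $\hat L$, which depends on none of $K,\kappa_0,\kappa_1$, satisfies
$$\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{\kappa\in[\kappa_0,\kappa_1]}\ \sup_{\mathcal C(\kappa,K)}P\big(\|\hat L-L\|>Mv_n(\kappa)\big)=0 .$$

(iii) The iterated logarithm cannot be removed:
$$\liminf_{n\to\infty}\ \inf_{\tilde L}\ \sup_{\kappa\in[\kappa_0,\kappa_1]}\ \sup_{\mathcal C(\kappa,K)}P\big(\|\tilde L-L\|\ge v_n(\kappa)/17\big)\ge\tfrac34 .$$

By (i), block maxima carry enough information to reach the optimal POT rate, even when the standard BM estimator is limited to $n^{-1/3}$.

**Theorem C (max-stable time series).** For $\gamma>0$ and $K\ge1$ there are $c_1,c_2>0$ such that, for large $n$,
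$$c_1\,\frac{n^{-\gamma/(2\gamma+1)}}{\sqrt{\log n}}\le\inf_{\tilde L}\sup_{\mathcal M(\gamma,K)}E\|\tilde L-L\|\le c_2\,n^{-\gamma/(2\gamma+1)} .$$
The estimator $\hat L$ attains $O_P(v_n(\gamma))$ without knowing $\gamma$.

I do not know the exact logarithmic factor in Theorem C.

**Consequence.** Theorem B(ii) and Proposition 1 give $\|\hat L-L\|=O_P(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$ in each of these cases:

- Archimax copulas with arbitrary $L$ and an unknown generator that is $C^\infty$ at $0$, with $\psi'(0)=-1$;
- finite moving maxima of such vectors;
- geometrically $\beta$-mixing max-stable processes.

The first case includes the outer power Clayton family and all three simulation models of [6]. For those models, the better of the two rates in [6] is $n^{-1/3}$ or $n^{-2/5}$.

## 3. Rigidity of cones

Two fits can use different charts, and at block size $r$ these may differ by about $1/r$. A direct comparison determines $L$ only to that accuracy, which leads back to the rate $n^{-1/3}$. We show that the ambiguity is in fact smaller than any power of $1/r$.

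**Lemma 2.** Let $\Phi\in\mathcal A(a)$ and $\Psi\in\mathcal A(a')$.

(i) $\Phi$ is 2-Lipschitz on $B_{1/(4a)}$. If $P_k=0$ for $2\le k\le p$ (no condition when $p=1$), then $|\Phi(w)-w|\le2(a|w|)^p|w|$ on this ball.

(ii) $\Phi_t\in\mathcal A(ta)$, $\ \Phi\circ\Psi\in\mathcal A(a+a')$ and $\Phi^{-1}\in\mathcal A(6a)$.

*Proof.* (i) We have $|P_k(w)|\le a^{k-1}|w|^k$, and $P_k$ is $k(as)^{k-1}$-Lipschitz on $B_s$. Sum over $k$, using $\sum_{k\ge1}k4^{1-k}=16/9$.

(ii) The first claim is immediate. Put $\Phi^\#(t)=t+\sum_k[P_k]t^k$. Membership in $\mathcal A(a)$ means that $\Phi^\#$ is dominated coefficientwise by $t/(1-at)$. The series $(\Phi\circ\Psi)^\#$ is dominated by $\Phi^\#\circ\Psi^\#$, hence by $t/(1-(a+a')t)$.

The formal inverse satisfies $\Phi^{-1}=\mathrm{id}-\sum_kP_k\circ\Phi^{-1}$. So $(\Phi^{-1})^\#$ is dominated by the solution $y=t+\sum_{k\ge2}y_kt^k$ of
$$y=t+ay^2/(1-ay).$$
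This solution is the increasing coefficientwise limit of the iterates started at $0$. At $t=1/(6a)$ the iterates stay below the fixed point $1/(4a)$. Hence $y_k(6a)^{-k}\le1/(12a)$, and so $y_k\le(6a)^{k-1}$. ∎

**Theorem 3 (rigidity).** For each integer $p\ge1$ there is $c_p$ with the following property. Let $\Gamma,\Gamma'$ be closed cones in $\mathbb R^{d+1}$, let $0\in S\subset B_2$, and let $\Phi,\Phi'\in\mathcal A(a)$ with $a\le1/8$. Then
$$D(\Gamma,\Gamma')\le c_p\big\{D(\Phi S,\Gamma)+D(\Phi'S,\Gamma')+a^p\big\}.$$

*Proof.* Since $D\le1/8$, we may assume that $a$ is below a constant depending on $p$. By Lemma 2, all charts below and their inverses then lie in $\mathcal A(1/100)$. They are 2-Lipschitz on $B_{25}$. By absolute convergence, their formal compositions agree with their compositions as maps on $B_4$.

Put $\eta=D(\Phi S,\Gamma)+D(\Phi'S,\Gamma')$, $u=\operatorname{dist}(\cdot,\Gamma)$ and $u'=\operatorname{dist}(\cdot,\Gamma')$. Both functions are homogeneous and 1-Lipschitz. Call a chart $\Theta$ an *$(s,c)$-link* if
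$$u'(\Theta w)\le c\,(u(w)+\eta),\qquad u(\Theta^{-1}w)\le c\,(u'(w)+\eta)\qquad(w\in B_s).$$

*Step 1: a first link.* Let $\Theta=\Phi'\circ\Phi^{-1}\in\mathcal A(7a)$. It maps $\Phi S\subset B_4$ onto $\Phi'S$. For $w\in B_{1/16}$,
$$u'(\Theta w)\le 2\operatorname{dist}(w,\Phi S)+D(\Phi'S,\Gamma')\le2(u(w)+\eta).$$
By symmetry, $\Theta$ is a $(1/16,2)$-link.

*Step 2: improving a link.* Let $\Theta\in\mathcal A(a')$ be an $(s,c)$-link of the form $\mathrm{id}+P_{k+1}+(\text{higher degrees})$, with $k\ge1$. Set
$$t=2^{-1/k},\qquad\Theta^+=\Theta_t\circ\Theta^{-1}\circ\Theta_t\in\mathcal A(8a').$$
The term of degree $k+1$ in $\Theta^+$ is $(2t^k-1)P_{k+1}=0$. Thus $\Theta^+$ has no terms of degrees $2,\dots,k+1$.

Since $u,u'$ are homogeneous and $t\ge1/2$, the chart $\Theta_t$ is an $(s,2c)$-link. For $w\in B_{s/4}$, three successive link inequalities give
$$u'(\Theta^+w)+\eta\le(2c+1)^3(u(w)+\eta).$$
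The same argument applies to $(\Theta^+)^{-1}=\Theta_t^{-1}\circ\Theta\circ\Theta_t^{-1}$. So $\Theta^+$ is an $(s/4,(2c+1)^3)$-link.

*Step 3: conclusion.* Apply Step 2 for $k=1,\dots,p-1$. We obtain an $(s,c)$-link $\Theta\in\mathcal A(8^pa)$, with $s$ and $c$ depending only on $p$. Neither $\Theta$ nor $\Theta^{-1}$ has terms of degrees $2,\dots,p$. For $w\in\Gamma\cap B_s$, Lemma 2 gives
$$u'(w)\le u'(\Theta w)+|\Theta w-w|\le c\eta+2(8^pa)^p .$$
Using $\Theta^{-1}$, we get a bound of the same form for $u$ on $\Gamma'\cap B_s$. Homogeneity extends both bounds to $B_{1/4}$ at the cost of a constant, and (D1) finishes the proof. ∎

Step 2 adapts the "triple jump" used to raise the order of numerical integrators [21]. An additive cancellation by rescaling appears in the bias correction of [12]. Here the cancellation takes place among the charts, which is why the cones need no regularity.

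## 4. Upper bounds

We use two classical results.

- **Kiefer's inequality [14].** If $F_k$ is the empirical distribution function of $k$ i.i.d. vectors in $\mathbb R^d$ with distribution function $F$, then $P(\sup|F_k-F|>t)\le c_de^{-kt^2}$.
- **Berbee's coupling [2, 20].** Consider blocks of equal length, separated by gaps of $r$ observations. On an enlarged space there are i.i.d. blocks with the same marginal law, each differing from the corresponding original block with probability at most $\beta(r)$.

**Lemma 4.** For $r\le n/2$ and $t>0$,
$$P\big(\sup|\hat G_r-G_r|>2t\big)\le2c_de^{-nt^2/(4r)}+\beta(r)/t,$$
and $E\sup|\hat G_r-G_r|\le c\sqrt{r/n}+\beta(r)$.

*Proof.* Couple the odd and the even blocks separately. Each group has at least $n/(4r)$ blocks. The supremum is at most the larger of the two i.i.d. uniform deviations, plus the fraction of mismatched blocks. That fraction has mean at most $\beta(r)$. Apply the inequalities of Kiefer and Markov. ∎

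The truncations in $\lambda_r$ give the deterministic bound
$$\sup|\hat\sigma_r-\sigma_r|\le2\sup|\hat G_r-G_r|+4\sup|\hat G_{2r}-G_{2r}|. \tag{2}$$
For $\Phi\in\mathcal A(\log n)$ and $r\ge8\log n$, Lemma 2 gives
$$D(\Phi_{1/r}\hat S_r,\Phi_{1/r}S_r)\le2\sup|\hat\sigma_r-\sigma_r|. \tag{3}$$

**Proposition 5 (oracle inequality).** Suppose that $\Phi\in\mathcal A(\log n)$ and $r_0\in\mathcal R$ satisfy $D(\Phi_{1/r}S_r,\Gamma_L)\le\omega_r$ for all $r\in\mathcal R$ with $r\ge r_0$. Then, for every $p$,
$$P\Big(\|\hat L-L\|>c_{p,d}\big\{\omega_{r_0}+(\log n/r_0)^p\big\}\Big)\le\frac{c}{\log n}+\frac{2\beta(r_0)}{\omega_{r_0}},$$
where $c$ depends only on $d$.

*Proof.* For each $r\in\mathcal R$ with $r\ge r_0$, apply Lemma 4 at block sizes $r$ and $2r$ with $t=4\omega_r$. By (2), $\sup|\hat\sigma_r-\sigma_r|\le48\omega_r$ for all these $r$, outside an event of probability at most
$$\sum_{r\in\mathcal R,\ r\ge r_0}\Big\{\frac{4c_d}{(\log n)^2}+\frac{\beta(r_0)}{2\omega_r}\Big\}\le\frac c{\log n}+\frac{2\beta(r_0)}{\omega_{r_0}} .$$
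Off this event, (3) gives $D(\Phi_{1/r}\hat S_r,\Gamma_L)\le97\omega_r$. So $(L,\Phi)$ fits from $r_0$. Hence $\hat r\le r_0$, and the selected pair also fits from $r_0$. Apply Theorem 3 with $S=\hat S_{r_0}$ and $a=\log n/r_0$, and then (D2). ∎

**Proof of Theorem A.** The function $\Delta=\min(\Delta_{\rm POT},\Delta_{\rm BM})$ is nonincreasing and bounded by $d$. Let $r_0$ be the smallest element of $\mathcal R\cap[n^\varepsilon,\infty)$ with $\Delta(r_0)\le\omega_{r_0}$. It exists for $n\ge n_0$.

By Proposition 1(a), Proposition 5 applies with $\Phi=\mathrm{id}$ or $\Phi=\Pi$, and here $\beta\equiv0$. Taking $p>1/\varepsilon$ gives $\|\hat L-L\|\le c\,\omega_{r_0}$ with the stated probability.

Now let $r\ge n^\varepsilon$. If $r\ge r_0/2$, then $\omega_{r_0}\le\sqrt2\,\omega_r$. Otherwise, minimality of $r_0$ gives $\Delta(r)\ge\Delta(r_0/2)>\omega_{r_0}/\sqrt2$. In both cases $\omega_{r_0}\le\sqrt2\{\Delta(r)+\omega_r\}$. ∎

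**Proof of the upper bounds in Theorems B and C.** By Proposition 1(a) and (d), it suffices to treat $\mathcal P(\kappa,K)$. For large $n$ we have $\mathcal A(K)\subset\mathcal A(\log n)$.

For B(i), take $r=\lceil n^{1/(2\kappa+1)}\rceil$. Let $(\tilde L,\tilde\Phi)$ minimise $D(\tilde\Phi_{1/r}\hat S_r,\Gamma_{\tilde L})$ over $\mathcal L\times\mathcal A(\log n)$, up to $1/n$. This uses only the maxima of blocks of size $r$, since they determine those of size $2r$.

By (1) and (3), the criterion is at most
$$Kr^{-\kappa}+2\sup|\hat\sigma_r-\sigma_r|+1/n$$
for both the true pair and the fitted pair. Theorem 3 with $p>\kappa$, together with (D2), (2) and Lemma 4, gives
$$E\|\tilde L-L\|\le c\,\big(r^{-\kappa}+\sqrt{r/n}\big).$$

For B(ii), put $\nu=(n/\log\log n)^{1/(2\kappa+1)}$, so that $\omega_\nu=\nu^{-\kappa}=v_n(\kappa)$. Fix $T\ge K^2$, and let $r_0$ be the power of two in $[T\nu,2T\nu)$. For large $n$ it lies in $\mathcal R$, uniformly in $\kappa\in[\kappa_0,\kappa_1]$. For $r\ge r_0$,
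$$Kr^{-\kappa}/\omega_r=K(r/\nu)^{-\kappa-1/2}\le K/\sqrt T\le1 .$$
Proposition 5 with $p\ge\kappa_1+1$ gives $\|\hat L-L\|\le c\sqrt T\,v_n(\kappa)$, except with probability at most $c/\log n+2K/\sqrt T$. Let $n\to\infty$ and then $T\to\infty$. ∎

## 5. Edge effects and the scope of the condition

### 5.1 Edge effects

Fix $z$, and call a set of times *clean* if $X_t\le z$ at each of them. We begin with the classical first order estimate; compare [16, 19].

**Lemma 6.** For $0\le q<r$,
$$e_r:=\sup_z|G_{2r}-G_r^2|\le q/r+\beta(q).$$

*Proof.* With $G_0=1$, the differences
$$G_m-G_{m+1}=P(X_0\not\le z,\ [1,m]\text{ clean})$$
are nonincreasing in $m$ and sum to at most 1. So $G_{r-q}-G_r\le q/r$.

Let $P^*$ be the probability that $[1,r-q]\cup[r+1,2r]$ is clean. Both $P^*-G_{2r}$ and $G_{r-q}G_r-G_r^2$ lie in $[0,q/r]$. Finally, $|P^*-G_{r-q}G_r|\le\beta(q)$. ∎

An edge effect of order $1/r$ does occur. For $X_t=(Z_t,Z_{t-1})$ with $Z_t$ i.i.d., one has $-\log C_r(e^{-x})=\max(x)+\min(x)/r$.

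The next result shows that $\lambda_r$ cancels such effects in general. It explains the definition of $S_r$ and is not needed for the other proofs.

**Proposition 7.** For positive integers $m_1,m_2,m_3,N,q$ with $m_2\ge2Nq$,
$$\sup_z\big|G_{m_1+m_2+m_3}G_{m_2}-G_{m_1+m_2}G_{m_2+m_3}\big|\le5N\beta(q)+2^{-N}.$$

*Proof.* We combine the duplicate-variable device of statistical mechanics [17] with an alternating expansion of the kind used for 1-dependent sequences [13].

Take two independent copies of the process. The pair has mixing coefficients at most $2\beta$. Consider consecutive intervals of lengths $m_1,m_2,m_3$. Let $U$ be the difference between the two copies of the indicator that the first interval is clean. Define $V$ in the same way for the third interval.

Split the middle interval into $2N$ pieces of length at least $q$, the odd ones of length exactly $q$. Let $J_i$ indicate that piece $i$ fails to be clean in at least one copy. The difference in the statement equals
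$$\tfrac12E\Big[UV\prod_{i}(1-J_i)\Big].$$

If $P(J_1=0)\le1/2$, the expectation is bounded in absolute value by
$$P(J_i=0\text{ for all odd }i)\le2^{-N}+2N\beta(q).$$

Otherwise use the identity
$$\prod_{i=1}^{2N}(1-J_i)=\sum_{i=1}^{2N}(-1)^{i-1}J_1\cdots J_{i-1}\prod_{k>i}(1-J_k)+J_1\cdots J_{2N}.$$
The last term contributes at most $2^{-N}+2N\beta(q)$, again by looking at the odd pieces. In the $i$th summand, $UJ_1\cdots J_{i-1}$ changes sign when the copies are exchanged, so it has mean zero. It is separated from $V\prod_{k>i}(1-J_k)$ by piece $i$. Each summand therefore contributes at most $4\beta(q)$. ∎

Take $m_2=m_3=r$ and $m_1\in\{r,2r\}$, and add the two estimates in logarithmic form. On $\{G_{2r}\ge2/3\}$ this gives
$$|\lambda_{2r}-2\lambda_r|\le c\{N\beta(q)+2^{-N}\}\qquad(2Nq\le r).$$
Under geometric mixing, the right side can be made $O(e^{-c\sqrt r})$. Thus $\lambda_r/r$ is essentially unchanged by doubling $r$. It plays the role that $-\log F$ plays for i.i.d. data with distribution function $F$.

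### 5.2 Proof of Proposition 1

**(a)** Here $G_{2r}=G_r^2$, so $\lambda_r=\min(-\log G_r,\log2)$. Inside $B_{1/2}$, the set $S_r$ is therefore the graph of $-r\log C(e^{-x/r})$.

For $r\ge8$, the increasing map $t\mapsto r(1-e^{-t/r})$ sends $\log2$ above $1/2$. So inside $B_{1/2}$, the set $\Pi_{1/r}S_r$ is the graph of $r\{1-C(1-x/r)\}$.

Each inequality follows from (D1) when the relevant $\Delta(r)$ is at most $1/8$, and is trivial otherwise.

**Reductions for (b)–(e).** It suffices to prove (1) for large $r$, since $K$ can be increased. For a fixed chart and large $r$, Lemma 2(i) and (D1) show that only $S_r\cap B_{1/3}$ matters. Also,
$$|\lambda_r-\min(-\log G_r,\log2)|\le4e_r, \tag{4}$$
and $e_r\to0$ by Lemma 6. So, for large $r$:

- $\sigma_r(z)\in B_{1/3}$ implies $-\log G_r(z)\le1/2$;
- $-\log G_r(z)\le1/2$ implies that no truncation is active in any coordinate of $\sigma_r(z)$.

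**(b)** Put $g=-\log\psi$. Inverting its Taylor polynomial gives a polynomial $P(t)=t+O(t^2)$ with $P(g(t))=t+O(t^{1+\kappa})$. Let $\Phi$ apply $P$ to each coordinate.

Inside $B_{1/2}$, the set $S_r$ consists of the points $r(g(v_1),\dots,g(v_d),g(L(v)))$, and these have $|v|=O(1/r)$. The map $\Phi_{1/r}$ sends such a point to within $O(r^{-\kappa})$ of $r(v,L(v))\in\Gamma_L$. Every point of $\Gamma_L\cap B_{1/4}$ arises in this way for large $r$. Apply (D1).

**(c)** Put $a_j^*=\max_ia_{ij}$ and $H(z)=P(Z_{0,j}\le z_j/a^*_j\text{ for all }j)$. Collecting the constraints on each innovation gives, for $r\ge q$,
$$G_r(z)=H(z)^{r-q}E(z),$$
where $E$ does not depend on $r$ and $H^{2q}\le E\le1$.

So $(X_t)$ and $(Z_t)$ have the same limit $L$. Moreover, $\lambda_r=-r\log H$ wherever no truncation is active. For large $r$, the inequality $-r\log H\le1/3$ implies $-\log G_r\le1/2$. By the reductions, the two processes have the same set $S_r\cap B_{1/3}$. Finally, $\beta(r)=0$ for $r\ge q$.

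**(d)** The function $V_r(x)=-\log G_r(1/x)$ is homogeneous in $x$ and subadditive in $r$. Let $\ell=\lim_r V_r/r$ and $d_k=V_{(k+1)r}-V_{kr}$ for $k\ge1$.

Take consecutive intervals of lengths $r,kr,r$, and let $\mu$ be the exponent measure of the observations in their union. Let $E_1,E_2,E_3$ be the sets of vectors having an exceedance of $1/x$ in the respective interval. Inclusion–exclusion gives
$$0\le d_k-d_{k+1}=\mu\big((E_1\cap E_3)\setminus E_2\big)\le\mu(E_1\cap E_3),$$
and
$$\mu(E_1\cap E_3)=\log\frac{P(\text{both outer intervals are clean})}{G_r(1/x)^2}.$$
When $V_r(x)=1$, this is at most $e^2\beta(r)$. By homogeneity, $0\le d_k-d_{k+1}\le e^2\beta(r)V_r$ for all $x$.

Put $\Lambda_r=(V_{2r}-V_r)/r$, which converges to $\ell$. Then
$$0\le\Lambda_r-\Lambda_{2r}=\frac{2d_1-d_2-d_3}{2r}\le\tfrac32e^2\beta(r)\frac{V_r}r .$$
Sum over $r,2r,4r,\dots$, using $V_{2r}\le2V_r$, to get
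$$|V_{2r}-V_r-r\ell|\le c\,r^{-\gamma}V_r. \tag{5}$$

Lemma 6 and homogeneity give $V_{2r}=(2+o(1))V_r$. Hence $r\ell=(1+o(1))V_r$, uniformly in $x$ and over the class. Let $\theta_j$ be the value of $\ell$ at the $j$th unit vector. It follows that $\theta_j>0$, that $C_r$ converges, and that
$$\ell(x)=L(\theta_1x_1,\dots,\theta_dx_d).$$

When $V_r(x)\le1/2$, (5) places $\sigma_r(1/x)$ within $cr^{-\gamma}$ of $r(\theta_1x_1,\dots,\theta_dx_d,\ell(x))\in\Gamma_L$. For large $r$, these $x$ account for all of $S_r\cap B_{1/4}$ and all of $\Gamma_L\cap B_{1/4}$. Apply (D1) with the identity chart.

**(e)** Lemma 6 gives $e_r=O(r^{-\gamma/(1+\gamma)})$. Put $x_j=-\log G_r(z^{(j)})$. By continuity of the margins, every $x\in[0,\infty)^d$ arises. When $-\log G_r(z)\le1/2$, (4) gives
$$\sigma_r(z)=(x,L(x))+O(e_r+r^{-\kappa}).$$
Apply (D1) with the identity chart. ∎

**Remark.** One may replace $\lambda_r$ by the uncorrected $-\log(G_r\vee\frac12)$ in both the class and the estimator. Inequality (2) still holds and the i.i.d. case is unchanged, so Theorems A and B remain true. The term $e_r$ then disappears from the proof of (e). This variant gives an optimal data-driven block size under the usual time series assumptions $\sup_x|C_r(e^{-x})-e^{-L(x)}|=O(r^{-\kappa})$ and $\beta(r)=O(r^{-\kappa})$.

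## 6. Lower bounds

It suffices to take $d=2$. For larger $d$, repeat the second coordinate.

### 6.1 Proof of the lower bounds in Theorem B

For $0\le\delta\le1/4$ and $0<h\le1/2$, put
$$\varphi(y)=\tfrac12+\delta\,\mathbf 1(y\le h),\qquad W(y)=\int_0^y\varphi,\qquad f(x)=x_1+x_2-W(x_1\wedge x_2).$$
Let $L_\delta(x)=x_1+x_2-(\frac12+\delta)(x_1\wedge x_2)$. If $\delta\le h^\kappa$, then
$$|f(x)-L_\delta(x)|=\delta\,(x_1\wedge x_2-h)_+\le|x|^{1+\kappa}. \tag{6}$$

*A BM model.* Let $T_0,T_1,T_2$ be the first points of independent Poisson processes on $(0,\infty)$ with intensities $\varphi$, $1-\varphi$, $1-\varphi$. Put $X=-(T_0\wedge T_1,\,T_0\wedge T_2)$.

Then $-\log C(e^{-x})=f(x)$, so by (6) the law lies in $\mathrm{BM}(\kappa,1)$. The Kullback–Leibler divergence between Poisson processes with intensities $\varphi$ and $\varphi_0$ is at most $\int(\varphi-\varphi_0)^2/\varphi_0$. Hence the divergence from the case $\delta=0$ is at most $6\delta^2h$.

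*A POT model.* Let $U,U'$ be independent and uniform on $[1/2,1]$. Define the law of $V$ as the following mixture, where $y$ ranges over $[0,1/2]$:

- $(y,y)$ with weight $\varphi(y)\,dy$;
- each of $(y,U)$ and $(U,y)$ with weight $(1-\varphi(y))\,dy$;
- $(U,U')$ with weight $W(1/2)$.

The margins of $V$ are uniform on $[0,1]$. The vector $X=1-V$ satisfies $1-C(1-x)=f(x)$ on $[0,1/2]^2$, so its law lies in $\mathrm{POT}(\kappa,1)$. Its $\chi^2$-divergence from the case $\delta=0$ is $6\delta^2h+4\delta^2h^2\le8\delta^2h$.

In both models, then,
$$\mathrm{KL}(P_{\delta,h}^{\otimes n},P_0^{\otimes n})\le8n\delta^2h,\qquad L_\delta(1,1)=\tfrac32-\delta .$$
For small $\tau>0$, choose $h=\tau^{1/(2\kappa+1)}$ and $\delta=h^\kappa$. The divergence is then at most $8n\tau$.

**Part (i).** Take $\tau=1/(16n)$. By Pinsker's inequality the total variation distance is at most $1/2$. Every estimator therefore errs by at least $\delta/2$, with probability at least $1/4$, under one of the two laws. Here $\delta\asymp n^{-\kappa/(2\kappa+1)}$.

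**Part (iii).** We use many hypotheses with different exponents, as in the univariate argument of [8]. Take $\tau=\log\log n/(32n)$. As $\kappa$ ranges over $[\kappa_0,\kappa_1]$, the number $\log\delta$ ranges over an interval of length at least $c\log n$. Choose $J\ge c'\log n$ exponents whose values $\delta_j$ have successive ratios at least 2.

The intervals $(2\delta_j/3,\,4\delta_j/3)$ are disjoint. So an error below $\delta_j/3$ under hypothesis $j$ identifies $j$. By Fano's inequality, the average probability of correct identification is at most
$$\frac{8n\tau+\log2}{\log J}\le\frac14+o(1).$$
Finally, $\delta/3\ge v_n(\kappa)/(3\sqrt{32})\ge v_n(\kappa)/17$ for each of the chosen exponents. ∎

### 6.2 Proof of the lower bound in Theorem C

We hide extremal dependence in pairs of events separated by a long random lag. The next lemma shows that such pairs are hard to detect.

**Lemma 8.** Let $\mu$ be a finite measure on a Borel space, and let $k$ be a symmetric function with $\|k\|_{2}\le1/2$ in $L^2(\mu\otimes\mu)$. Suppose a finite point process $\xi$ satisfies
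$$E\prod_{y\in\xi}(1+f(y))=\exp\Big\{\int f\,d\mu+\tfrac12\langle k,f\otimes f\rangle\Big\}\qquad(-1<f\le0). \tag{7}$$
Then $\xi$ is within total variation distance $\|k\|_2$ of a Poisson process $\eta$ with intensity $\mu$.

*Proof.* We use two standard facts about the multiple Wiener–Itô integrals $I_j$ of $\eta$ [15, Chapters 12 and 18]:
$$E[I_i(f)I_j(g)]=\mathbf 1(i=j)\,j!\,\langle\tilde f,\tilde g\rangle,\qquad e^{-\int f d\mu}\prod_{y\in\eta}(1+f(y))=\sum_{j\ge0}\frac{I_j(f^{\otimes j})}{j!}.$$
Here a tilde denotes symmetrisation. Define
$$Z=\sum_{i\ge0}\frac{I_{2i}(k^{\otimes i})}{2^i\,i!}.$$
Symmetrisation does not increase the norm, so the series converges in $L^2$ and
$$E(Z-1)^2\le\sum_{i\ge1}\binom{2i}{i}4^{-i}\|k\|_2^{2i}\le\tfrac43\|k\|_2^2 .$$

The two facts also show that $E[Z\prod_{y\in\eta}(1+f(y))]$ equals the right side of (7). Generating functionals determine finite measures on configurations, and hence also finite signed measures. So $Z$ is the density of the law of $\xi$ with respect to that of $\eta$. The total variation distance is $\frac12E|Z-1|\le\|k\|_2$. ∎

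**Construction.** For large $n$, put
$$m=\lfloor n^{1/(2\gamma+1)}\rfloor,\qquad\delta=\frac1{20}\sqrt{\frac m{n\log n}},\qquad g(y,y')=\frac{\mathbf 1(1/4\le y'/y\le4)}{3\sqrt{yy'}}.$$
The function $g$ is symmetric and homogeneous of degree $-1$. Direct integration gives
$$\int_0^\infty g(y,y')\,dy'=1,\qquad\iint_{[0,1]^2}g=\frac23,\qquad\iint_{[n^{-2},n]^2}g^2\le\log n .$$

A *point* consists of a site $(t,j)\in\mathbb Z\times\{1,2\}$ and a level $y>0$. Superpose two independent Poisson systems:

- single points, with intensity $(1-\delta)\,dy$ at every site;
- pairs $\{(t,1,y),(t',2,y')\}$, with intensity $(\delta/m)\,g(y,y')\,dy\,dy'$ whenever $1\le t'-t\le m$.

Let $1/X_{t,j}$ be the lowest level at site $(t,j)$. By homogeneity of the intensities, $X$ is a stationary max-stable process. Each of its two coordinate sequences is i.i.d. unit Fréchet. Counting the pairs inside a long block gives
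$$L(1,1)=2-2\delta/3.$$
For $\delta=0$, all entries are independent and $L(1,1)=2$.

**Approximation on a window.** Let $I$ be an interval of at most $n$ times. Consider a system on $I$ made of the pairs lying entirely in $I$, together with independent Poisson singles. Assume that the total intensity at each site is a constant in $[1/2,1]$.

Restricted to levels in $[n^{-2},n]$, this system satisfies (7). The kernel $k$ is the pair intensity divided by the two site intensities, extended symmetrically. Therefore
$$\|k\|_2^2\le2\cdot4\cdot|I|\,m\,(\delta/m)^2\log n=\frac{|I|}{50\,n}.$$

The probability that some sitewise minimum lies outside $[n^{-2},n]$ is at most $2n(n^{-2}+e^{-n/2})\le3/n$. The same bound holds for the Poisson process with the same intensity. By Lemma 8, the array of sitewise minima is within total variation distance
$$\epsilon(I)=\tfrac3{20}\sqrt{|I|/n}+6/n \tag{8}$$
of an array of independent exponential variables, whose rates are the site intensities.

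**Indistinguishability.** Apply (8) to the restriction of the full system to $I=\{1,\dots,n\}$. A point whose partner lies outside $I$ counts as a single, and all site intensities equal 1. For large $n$, the law of $(X_1,\dots,X_n)$ is thus within total variation distance $1/2$ of its law under $\delta=0$.

**Mixing.** Clearly $\beta(q)=0$ for $q\ge m$. Every pair linking $\{t\le0\}$ to $\{t\ge1\}$ lies in $I=\{1-m,\dots,m\}$.

Let $\xi$ consist of the singles in $I$ and the pairs lying entirely in $I$. The rest of the system is independent of $\xi$, and its past and future are independent of each other. If the sitewise minima of $\xi$ are replaced by independent variables, the past and future of $X$ become independent. By (8), this replacement changes their joint law, and each of their two marginal laws, by at most $\epsilon(I)$.

So for large $n$ and $1\le q<m$,
$$\beta(q)\le\beta(0)\le3\epsilon(I)\le\sqrt{m/n}\le m^{-\gamma}\le q^{-\gamma}.$$

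Both processes therefore lie in $\mathcal M(\gamma,1)$. Under one of them, any estimator errs by at least $\delta/3$ with probability at least $1/4$. Since $\delta\asymp n^{-\gamma/(2\gamma+1)}/\sqrt{\log n}$, this proves the lower bound. ∎
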